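\documentclass[twocolumn,10pt]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsfonts,bm,amsthm}
\usepackage[noadjust]{cite}
\allowdisplaybreaks

\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\ON}{\mathsf{ON}}
\newcommand{\OFF}{\mathsf{OFF}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bl}{\bm{\lambda}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Lint}{\Lambda_{\mathrm{int}}}
\newcommand{\Lout}{\Lambda_{\mathrm{out}}}

\begin{document}

\title{Scheduling over Unmeasured Markov Channels in Polynomial Time: Arbitrarily Tight Capacity Bounds and Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a base station that serves $N$ users over positively correlated Markov $\ON/\OFF$ channels, one user per slot, and learns channel states only from ACK/NACK feedback. Li and Neely bounded the capacity region of this network and showed that their bounds are close for many identical channels with balanced traffic. For general channels, the best polynomial-time guarantee we know of is the factor $1/2-\epsilon$ of Guha, Munagala, and Shi. We raise this factor to $1-\epsilon$ for all channel statistics and any number of users. Given user weights, our algorithm finds a policy within $1-\epsilon$ of the maximum weighted sum throughput in time $2^{\poly(1/\epsilon)}$ times a fixed polynomial in the input length. This yields inner and outer capacity bounds that agree within $1-\epsilon$ in every direction, and a queue-dependent policy that supports a $1-\epsilon$ fraction of the capacity region with polynomial computation per slot. We also show that exact computation is strongly NP-hard, so the dependence on $1/\epsilon$ cannot be made polynomial unless $\mathrm{P}=\mathrm{NP}$. The analysis uses stochastic coupling, a hierarchy of time scales, and state aggregation within each scale.
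\end{abstract}

\section{Introduction}
\IEEEPARstart{W}{hen} a wireless channel has memory, the acknowledgment of one packet helps predict the fate of the next. A base station can therefore schedule opportunistically even if it never measures its channels. Each transmission then both carries data and collects information, and the two uses compete for the same slots.

Specifically, we study the downlink of Li and Neely~\cite{LN}. There are $N$ independent, positively correlated Markov $\ON/\OFF$ channels. At most one is used in a slot, and its state is revealed afterwards. The \emph{network capacity region} $\Lambda$ is the closure of the set of achievable throughput vectors. In~\cite{LN}, randomized round robin policies give an inner bound on $\Lambda$, a multi-armed bandit gives an outer bound, and a queue-dependent policy achieves the inner bound. The bounds are shown to be close when the channels are identical and numerous and the traffic is balanced. Our goal is to remove all three conditions while keeping polynomial complexity.

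The first contribution of this paper is an approximation scheme for the maximum weighted sum throughput (Theorem~\ref{thm:main}). On an input of $L$ bits it achieves a factor $1-\epsilon$ in time $2^{\poly(1/\epsilon)}\poly(L)$. No bound is assumed on the channel coherence times, the $\ON$ probabilities, or the weights. As a result we obtain inner and outer bounds on $\Lambda$ that differ by the factor $1-\epsilon$ (Corollary~\ref{cor:bounds}).

Second, we show that a running time of this form is the best one can expect. Computing the maximum weighted sum throughput is strongly NP-hard, and no scheme runs in time $\poly(L,1/\epsilon)$ unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:hard}). Third, we use queue backlogs as weights to stabilize the network without knowing the arrival rates (Theorem~\ref{thm:queue}). A fixed accuracy supports any prescribed fraction of $\Lambda$ below one, and an accuracy that improves with the backlog supports the whole interior of $\Lambda$.

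Much is known about this model. For identical channels, a myopic policy maximizes the sum throughput~\cite{ZKL,ALJ}. For general channels, Jagannathan \emph{et al.}~\cite{JMMM} describe $\Lambda$ as a limit of linear programs in state-action frequencies and derive a frame-based policy, but these programs grow exponentially with $N$. Ouyang, Eryilmaz, and Shroff~\cite{OES} give a low-complexity throughput-optimal policy when the number of transmissions is constrained only on average. The work closest to ours is that of Guha, Munagala, and Shi~\cite{GMS}, who call the weighted problem \emph{Feedback MAB} and give a $(2+\epsilon)$-approximation. We know of no later improvement; see also the review~\cite{NM}. They also show that Whittle's relaxation can be off by a factor $e/(e-1)$, so a comparison with that relaxation cannot prove our result.

Several of our tools come from earlier work. Deleting a band of intermediate time scales, and giving slow arms the idle slots of fast ones, is the idea behind the approximation scheme of Kleinberg and Immorlica for recharging bandits~\cite{KI}. There, rewards depend only on the time since the last play, so schedules need not react to observations. Here they must react, and we need a number of scales that grows with $N$. We choose the deleted bands by the shifting method~\cite{HM}. Spare slots are inserted into a schedule, for a different purpose, by Kleinberg and Mishra~\cite{KM}. They also derive hardness of the scheduling problem of~\cite{KI} from exact periodic scheduling~\cite{MRTV}, and our reduction starts from the same problem. The stability proof is a frame-based Lyapunov argument as in~\cite{LN,JMMM,OES}.

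Section~\ref{sec:model} gives the model and some preliminary bounds. Section~\ref{sec:fict} replaces the channels by simpler ones, and Section~\ref{sec:policy} builds a policy for them. Section~\ref{sec:bounds} contains the capacity bounds and the hardness result, and Section~\ref{sec:queue} treats queues. Longer proofs are in the appendices.

\section{Network Model}\label{sec:model}
Channel $n\in\{1,\ldots,N\}$ has state $s_n(t)\in\{0,1\}$ in slot $t$, where $1$ means $\ON$. The channels are independent stationary Markov chains with known rational transition probabilities $\sP_{n,01},\sP_{n,10}>0$. Define
\[
x_n\triangleq\sP_{n,01}+\sP_{n,10},\qquad \pi_n\triangleq\sP_{n,01}/x_n .
\]
Positive correlation means $x_n<1$. Equivalently, in each slot channel $n$ is \emph{refreshed} with probability $x_n$, in which case it takes a new independent state that is $\ON$ with probability $\pi_n$. Otherwise it keeps its state. An \emph{epoch} lasts from one refresh until just before the next. For a set $X$ of channels we write $x(X)=\sum_{n\in X}x_n$, and similarly for other parameters.

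In each slot the base station idles or \emph{plays} (transmits over) one channel, and then learns the state of that channel in that slot. We sometimes call a play a \emph{probe} when only its feedback is of interest. A probe still takes a full slot.

Fix nonnegative rational weights $\bw\ne\bm0$, and let a successful play of channel $n$ earn reward $w_n$. A \emph{program} is a randomized policy for a fixed finite number of slots, started with no observations. Its \emph{rate} is its expected reward divided by its length. A program can be repeated with its memory erased, programs can be time shared, and any initial part of a policy is a program. Hence
\[
h(\bw)\triangleq\max_{\bl\in\Lambda}\bw\cdot\bl
\]
is the supremum of the rates of programs, and
\begin{equation}\label{eq:support}
\Lambda=\{\bl\ge\bm0 : \bw\cdot\bl\le h(\bw)\text{ for all }\bw\}.
\end{equation}
We write $h$ for $h(\bw)$, and $L$ for the number of bits in the transition probabilities and weights. Unless stated otherwise, $O(\cdot)$ hides absolute constants, while $o(t)$ terms may depend on the network.

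If some channels are deleted, a policy can simulate them privately and idle in their slots. It then loses only the reward that it earned from them.

\subsection{A Knapsack Bound}
Define
\begin{equation}\label{eq:Q}
Q\triangleq\max\Big\{\sum_n w_n\pi_nz_n:\sum_n x_nz_n\le1,\ 0\le z_n\le1\Big\}.
\end{equation}
Taking $z_n$ constant on a set $X$ gives
\begin{equation}\label{eq:QX}
\sum_{n\in X}w_n\pi_n\le Q\max\{1,x(X)\}.
\end{equation}
The \emph{gap} of a play is the time since the previous play of the same channel, or $\infty$ if there is none. A play is \emph{fresh} if it is the first play of its channel in the current epoch.

\begin{lem}\label{lem:fresh}
In a program of length $t$, let $f_n$ be the expected number of fresh plays of channel $n$. The expected reward from channel $n$ is at most
\begin{equation}\label{eq:gap}
\frac{w_n\pi_n}{x_n}f_n=\frac{w_n\pi_n}{x_n}\,\E\sum_{\text{plays of }n}\big(1-(1-x_n)^{\mathrm{gap}}\big).
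\end{equation}
The sum of these bounds over $n$ is at most $Qt+o(t)$. In particular, $h\le Q$.
\end{lem}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:fresh}]
Refreshes since the previous play are independent of the observed history. So a play with gap $g$ is fresh with conditional probability $1-(1-x_n)^g$. If it is fresh, its epoch is $\ON$ with probability $\pi_n$ and has $1/x_n$ remaining slots on average, counting the present one. This proves~\eqref{eq:gap}. Since $f_n\le x_nt+1$ and $\sum_nf_n\le t$, the numbers $z_n=(f_n-1)^+/(x_nt)$ are feasible in~\eqref{eq:Q}.
\end{IEEEproof}

The ratio $Q/h$ can be large, but only because of redundant channels.

\begin{lem}\label{lem:prune}
For $0<\epsilon<1/2$, we can delete channels in polynomial time so that the optimal rate falls by $O(\epsilon)h$ and the remaining channels have $Q=O(\epsilon^{-4})h$.
\end{lem}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:prune}]
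See Appendix~\ref{app:prune}.
\end{IEEEproof}

\subsection{Imitating One Channel by Another}
The next lemma lets us use couplings even though channels are only partially observed.

\begin{lem}\label{lem:imitate}
For each $n$, let $y_n$ and $y_n'$ be binary processes adapted to a filtration $\cG_n$, where $\cG_1,\ldots,\cG_N$ are independent. Suppose $y_n$ is Markov with respect to $\cG_n$. For every policy that observes the processes $y'_n$, there is a policy that observes only the processes $y_n$ and has the same joint law of plays and of values of $y_n$ in played slots.
\end{lem}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:imitate}]
Run the first policy and record both $y_n$ and $y'_n$ at each play. Once the coins of the policy are fixed, a given record is an intersection of events, one for each channel, each determined by the time of the last play of that channel. So the law of the next value of $y_n$, given the record, depends only on its last recorded value and the times involved. The second policy observes this next value, draws $y'_n$ from its conditional law given the record and that value, and passes $y'_n$ to the first policy. By induction the two records have the same law.
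\end{IEEEproof}

\section{A Fictitious Channel Model}\label{sec:fict}
In this section and the next we scale the weights so that $Q\le1$, and aim at an additive error $O(\delta)$. Here $\delta$ is a power of two below a small absolute constant. We first delete all channels with $w_n<\delta$, which costs at most $\delta$.

Let $\zeta$ be the largest power of two not exceeding $\delta^4/\log_2(2N)$, and set
\begin{equation}\label{eq:par}
\begin{gathered}
A=\delta^{-2},\quad G=\zeta^{-3},\quad k=\zeta G,\quad K=AG^2,\\
D=AK^{1/\delta},\quad W=D^4,\quad \xi=D^{-10}.
\end{gathered}
\end{equation}
We will often use that $D\ge\zeta^{-6/\delta}$ and
\begin{equation}\label{eq:logD}
\log D=O\big(\delta^{-1}\log(1/\zeta)\big)=O\big(\zeta^{-1/4}\log(1/\zeta)\big).
\end{equation}

\subsection{Time Scales}
Let $\tau_n$ be the largest power of two not exceeding $\max\{1,\delta/x_n\}$. Then
\begin{equation}\label{eq:tau}
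\delta/2\le x_n\tau_n\le1,\qquad x_n\tau_n\le\delta\ \text{ if }\tau_n>1.
\end{equation}
Fix a \emph{shift} $c\in\{1,\ldots,1/\delta\}$ and define $H_j\triangleq AK^{c+j/\delta}$ for $j\ge0$. Channel $n$ is at \emph{level} $0$ if $\tau_n<H_0/A$, and at level $j\ge1$ if
\[
G^2H_{j-1}\le\tau_n<H_j/A .
\]
Channels at no level are deleted. Different shifts delete disjoint sets, so for some shift the optimal rate falls by at most $\delta$. Each level has at most $\log_2D$ distinct values of $\tau_n$.

Let $J$ be the least index with $H_J\ge N/\delta$. Then
\begin{equation}\label{eq:J}
H_J\le DN/\delta,\qquad (J+1)\zeta\le\delta^3.
\end{equation}
Channels above level $J$ are called \emph{static}, and $Z$ denotes their set. By~\eqref{eq:tau} and~\eqref{eq:QX},
\begin{equation}\label{eq:Z}
x_n\le\frac{\delta}{G^2H_J}\ \text{ for }n\in Z,\qquad\sum_{n\in Z}w_n\pi_n\le1 .
\end{equation}

\subsection{The Fictitious Channels}
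For each channel $n$ at levels $0,\ldots,J$, round $w_n$ and $\pi_n(1-(1-x_n)^{\tau_n})$ down to integer powers of $1+\delta$, and call the results $\bar w_n$ and $p_n$. Round $((1-x_n)^{\tau_n}-\delta^2)^+$ down to a multiple $q_n$ of $\delta^2$. Define $v_n\triangleq\bar w_np_n$, so that
\begin{equation}\label{eq:v}
v_n\le w_n\pi_n,\qquad p_n\le 2v_n/\delta .
\end{equation}

\underline{\bf Fictitious Channel $n$}:
\begin{enumerate}
\item The weight is $\bar w_n$. Time is divided into \emph{cycles} of $A$ \emph{steps}, and the state is constant during a step.
\item In each step, independently, there is a \emph{birth} with probability $p_n$, a \emph{hold} with probability $q_n$, and otherwise neither.
\item A birth makes the state $\ON$. A hold repeats the previous state, taken to be $\OFF$ at the start of a cycle. In the third case the state is $\OFF$.
\end{enumerate}

Different cycles are independent. A \emph{burst} is a birth together with the consecutive holds that follow it in its cycle. The \emph{fictitious network} consists of these channels and the unchanged static channels. On the \emph{nominal timetable}, each step of channel $n$ lasts $\tau_n$ slots and all channels begin a cycle in slot $0$.

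\begin{lem}\label{lem:couple}
The two networks are related as follows.
\begin{enumerate}
\item If a program of length $t$ for the real channels has rate $r$, then some policy for the fictitious network on the nominal timetable earns at least $(r-O(\delta))t-o(t)$ in $t+H_J$ slots.
\item Place the steps of each fictitious channel $n$ in fixed disjoint intervals of a common length $\tau_n'\in[\tau_n,(1+\delta)\tau_n]$, with the steps of a cycle adjacent. Allow the channel to be played only during its steps. Then any policy of finite length yields a program of that length for the real channels with at least $1-2\delta$ times its expected reward. The extra computation is polynomial in that length, $L$, and $1/\delta$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:couple}]
See Appendix~\ref{app:couple}.
\end{IEEEproof}

Thus we need only compete with policies on the nominal timetable, while our own policy may use slightly longer steps.

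\section{A Hierarchical Policy}\label{sec:policy}
Consider the fictitious channels at levels $0,\ldots,j$ over $H_j$ slots of the nominal timetable. Let $\cC_j$ be the set of pairs $(R,I)$ such that some policy has expected reward $RH_j$ and an expected number $IH_j$ of idle slots. This set is compact and convex. For $u$ in the grid $\cU\triangleq\{0,\zeta,2\zeta,\ldots,1\}$, define
\[
F_j^*(u)\triangleq\max\{R:(R,I)\in\cC_j,\ I\ge u\}.
\]
We approximate these tradeoff curves one level at a time, each level working in the slots left idle by those below it.

\subsection{The Stretched Timetable}
A \emph{run} of level $0$ consists of $H_0$ slots of the nominal timetable. Each of its slots is called a \emph{frame}, and $T_0\triangleq1$. For $j\ge1$ let $T_j\triangleq GH_{j-1}$, and define a run of level $j$ as follows.
\begin{enumerate}
\item The run consists of $H_j/(GT_j)$ \emph{periods}. Each level-$j$ channel begins a cycle when the run begins, and each of its steps lasts $\tau_n/(GT_j)$ periods.
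\item A period consists of $G+k$ frames.
\item A frame consists of $\zeta T_j$ \emph{opening} slots, then $G$ runs of level $j-1$, then $4\zeta T_j$ \emph{closing} slots.
\end{enumerate}
A run has at most $D$ frames, and their number times $T_j$ is at most $2H_j$. Its length is $\sigma_jH_j$, where $\sigma_0=1$ and $\sigma_j=(1+\zeta)(\sigma_{j-1}+5\zeta)$. By~\eqref{eq:J} we have $\sigma_j\le1+\delta$. Steps at level $j$ last $\sigma_j\tau_n$ slots, so part 2 of Lemma~\ref{lem:couple} applies.

A \emph{routine} of level $j$ is a policy for levels $0,\ldots,j$ during one run. The rest of this section proves the following lemma.

\begin{lem}\label{lem:table}
In time $2^{\poly(1/\delta)}\poly(L)$ we can compute, for all $j\le J$ and $u\in\cU$, a number $F_j(u)\ge0$ and a routine $\mathsf{R}_j(u)$ such that:
\begin{enumerate}
\item $F_j(u)\ge F_j^*(u)-(j+1)\zeta$.
\item In expectation, $\mathsf{R}_j(u)$ earns at least $F_j(u)H_j$ and leaves at least $(u-\zeta)H_j$ slots idle.
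\end{enumerate}
\end{lem}

Since $h\le1$, part 2 of Lemma~\ref{lem:couple} shows that $F^*_j\le2$, and that any such $F_j$ is at most $2$. We now fix $j$, write $T=T_j$, and assume Lemma~\ref{lem:table} for the levels below $j$.

\subsection{The Frame Problem}
Call a level-$j$ channel \emph{rare} if $\bar w_n>W$, and \emph{ordinary} otherwise. A channel of either kind is \emph{free} if $1/(\zeta T)<v_n<\xi$. Any set $X$ of at most $T$ level-$j$ channels has $x(X)\le1$. So by~\eqref{eq:QX} and~\eqref{eq:v},
\begin{equation}\label{eq:vB}
|X|\le T\ \Longrightarrow\ v(X)\le1 .
\end{equation}
Hence there are fewer than $\zeta T$ free channels, and their values $v_n$ sum to at most one. Level $0$ has none.

We summarize a run by a decision problem with one stage per frame, in which only level-$j$ channels appear. It pays both \emph{reward} and \emph{credit}, the latter standing for idle slots.

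\underline{\bf Frame Problem at Level $j\ge1$}:
\begin{enumerate}
\item All free channels are probed automatically. Let $\rho$ be the largest weight of an ordinary channel found $\ON$ so far in its current step, or $0$ if there is none.
\item Choose $u\in\cU$ and a set $B$ of nonfree channels with $|B|\le\min\{1,u+2\zeta\}T$. Receive reward $TF_{j-1}(u)$.
\item Let $e=(u+2\zeta)T-|B|$. Either \emph{serve} and receive reward $\rho e$, or \emph{rest} and receive credit $e$.
\item The channels in $B$ are probed, and the next frame begins.
\end{enumerate}

Probing an ordinary channel reveals its state. Probing a rare channel reveals nothing and pays a deterministic reward, called a \emph{bonus}. Suppose the probe is in step $i\in\{1,\ldots,A\}$ of a cycle, and the previous probe in that cycle was in step $i'$, with $i'=0$ if there was none. The bonus is
\begin{equation}\label{eq:bonus}
Tv_n\Big(\sum_{l=0}^{i-i'-1}q_n^l\Big)\sum_{f}q_n^{\,i(f)-i}\ \le\ ADTv_n,
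\end{equation}
where $f$ ranges over the later frames of the cycle and $i(f)$ is the step containing $f$. For a fixed schedule of probes, the total bonus of channel $n$ is therefore $\bar w_nT$ times the expected number of frames that lie in a burst already probed in an earlier frame.

At level $0$ the choice in each slot is to rest, for credit $1$, or to probe one channel. An ordinary channel reveals its state and pays $\bar w_n$ if it is $\ON$. A rare channel pays~\eqref{eq:bonus} with the present slot included among the $f$.

A policy for the frame problem is called a \emph{strategy}. Its \emph{payoff} is the pair of its expected reward and credit, both divided by $H_j$. Pairs are compared entrywise. By~\eqref{eq:vB}, a frame pays at most $(2+2W+2AD)T$. Hence on every sample path
\begin{equation}\label{eq:5W}
\text{total reward and total credit are at most }5WH_j.
\end{equation}

The next two lemmas show that the frame problem loses almost nothing in either direction.

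\begin{lem}\label{lem:upper}
For every $(R,I)\in\cC_j$, some strategy has payoff at least $(R-j\zeta-1/D,\ I-1/D)$.
\end{lem}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:upper}]
See Appendix~\ref{app:upper}.
\end{IEEEproof}

\underline{\bf Routine Built from a Strategy}:
\begin{enumerate}
\item In the opening slots of a frame, probe the free channels. Obtain $u$, $B$, and the choice to serve or rest from the strategy.
\item Execute $\mathsf{R}_{j-1}(u)$ in each of the $G$ runs of level $j-1$. Call their idle slots and the closing slots \emph{available}.
\item Use the first available slots to probe $B$. In the others, play the channel of weight $\rho$ if serving, and otherwise idle.
\item If a rare channel was found $\ON$, play it in every slot of all later frames. Otherwise, if fewer than $(u+2\zeta)T$ slots were available (a \emph{shortage}), idle in all later frames.
\end{enumerate}
At level $0$ the routine follows the strategy until it finds a rare channel $\ON$, and then stays on that channel.

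\begin{lem}\label{lem:lower}
If the strategy has payoff $(R,I)$, then in expectation the routine earns at least $(1-1/D)RH_j$ and leaves at least $(1-1/D)IH_j$ slots idle.
\end{lem}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:lower}]
See Appendix~\ref{app:lower}.
\end{IEEEproof}

\subsection{Solving the Frame Problem}
The frame problem still has exponentially many states. However, for fixed $\delta$ its horizon $D$ is only polylogarithmic in $N$, and this permits state aggregation.

\begin{lem}\label{lem:solve}
For $u\in\cU$, let $R_u$ be the largest first entry of a payoff whose second entry is at least $u-1/D$. In time $2^{\poly(1/\delta)}\poly(L)$ we can compute a number $\hat R\ge R_u-2/D$ and a strategy with payoff at least $(\hat R,\ u-3/D)$.
\end{lem}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:solve}]
See Appendix~\ref{app:solve}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:table}]
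We use induction on $j$. Let $\mathsf{R}_j(u)$ be the routine built from the strategy of Lemma~\ref{lem:solve}. Let $F_j(u)$ be $(1-1/D)\hat R^+$ rounded down to a multiple of $1/D$. Part 2 follows from Lemma~\ref{lem:lower}, since $4/D\le\zeta$. Lemma~\ref{lem:upper} gives $\hat R\ge F^*_j(u)-j\zeta-3/D$. Since $F_j^*\le2$, we get $F_j(u)\ge F_j^*(u)-j\zeta-6/D$, which proves part 1. The number of pairs $(j,u)$ is polynomial in $1/\delta$ and $\log N$.
\end{IEEEproof}

\section{Inner and Outer Capacity Bounds}\label{sec:bounds}
\subsection{Weighted Sum Throughput}
It remains to add the static channels.

\underline{\bf Hierarchical Policy $\mathsf{HP}$}:
\begin{enumerate}
\item Probe each static channel once. Let $\rho_Z$ be the largest weight found $\ON$, or $0$ if there is none.
\item Choose $u\in\cU$ to maximize $F_J(u)+\rho_Zu$.
\item Execute $\mathsf{R}_J(u)$ once, and play the static channel of weight $\rho_Z$ in its idle slots.
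\end{enumerate}
On the real channels, $\mathsf{HP}$ is executed through part 2 of Lemma~\ref{lem:couple}.

\begin{thm}[Approximation Scheme]\label{thm:main}
There is a deterministic algorithm that, given the channels, the weights $\bw$, and $\epsilon\in(0,1)$, computes in time $2^{\poly(1/\epsilon)}\poly(L)$ a number $\hat h_\epsilon(\bw)$ and a program such that
\[
(1-\epsilon)h(\bw)\le\hat h_\epsilon(\bw)\le\text{rate of the program}\le h(\bw).
\]
The program has length at most $2^{\poly(1/\epsilon)}N^2$. It can be executed within the same time bound, using coins with rational biases.
\end{thm}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\epsilon$ is small. Apply Lemma~\ref{lem:prune}, scale so that $Q=1$, and take a power of two $\delta\in[\epsilon^5/2,\epsilon^5]$. Then $\delta=O(\epsilon)h$. For each shift, compute the tables of Lemma~\ref{lem:table} and
\[
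V\triangleq\E\max_{u\in\cU}\big[F_J(u)+\rho_Zu\big].
\]
This is easy because $\rho_Z$ takes at most $N+1$ values. By~\eqref{eq:Z}, $\E\rho_Z\le1$ and $V\le3$.

(\textbf{Achievability}) Policy $\mathsf{HP}$ lasts at most $N+(1+\delta)H_J\le(1+2\delta)H_J$ slots. By~\eqref{eq:Z}, the selected static channel stays $\ON$ throughout with probability at least $1-\delta$, independently of the routine. So in the fictitious network $\mathsf{HP}$ earns at least $(1-\delta)(V-\zeta)H_J$. By Lemma~\ref{lem:couple}, its real rate is at least $V-C\delta$ for an absolute constant $C$.

(\textbf{Converse}) Take any policy for the fictitious network on the nominal timetable, and cut time into blocks of $H_J$ slots. In a block, let $\rho_0$ be the largest static weight that is $\ON$ in the first slot, and $\rho_1$ the largest that is $\ON$ in any slot. Then $\rho_0$ has the law of $\rho_Z$, and
\[
\E[\rho_1-\rho_0]\le\sum_{n\in Z}w_n\pi_nx_nH_J\le\delta .
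\]
Condition on the past and on the entire paths of the static channels, and regard plays of static channels as idle slots. All other channels begin new cycles, so the policy realizes a pair $(R,I)\in\cC_J$ in the block. Round $I$ down to $u\in\cU$. The conditional expected reward per slot is at most
\[
R+\rho_1I\le F_J(u)+(J+1)\zeta+\rho_0(u+\zeta)+(\rho_1-\rho_0).
\]
The expectation of the right side is at most $V+O(\delta)$. By part 1 of Lemma~\ref{lem:couple}, the undeleted real channels have optimal rate at most $V+O(\delta)$.

Choose the shift with the largest $V$ and output $V-C\delta$, undoing the scaling. All losses together are $O(\epsilon)h$, and dividing $\epsilon$ by a constant gives the claim. The length bound follows from~\eqref{eq:logD} and~\eqref{eq:J}.
\end{IEEEproof}

\begin{cor}[Arbitrarily Tight Capacity Bounds]\label{cor:bounds}
Define
\begin{align*}
\Lint&\triangleq\{\bl\ge\bm0:\bw\cdot\bl\le\hat h_\epsilon(\bw)\text{ for all }\bw\},\\
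\Lout&\triangleq(1-\epsilon)^{-1}\Lint .
\end{align*}
Then $\Lint\subseteq\Lambda\subseteq\Lout$. Each defining half-space can be computed in time $2^{\poly(1/\epsilon)}\poly(L)$.
\end{cor}
This follows from Theorem~\ref{thm:main} and~\eqref{eq:support}. In every direction, the inner bound gives up at most an $\epsilon$ fraction of each user's throughput.

\subsection{Can the Running Time Be Improved?}
\begin{thm}[Hardness]\label{thm:hard}
Computing $h(\bw)$ is NP-hard, even when all weights and transition probabilities are ratios of integers bounded by a polynomial in $L$. Unless $\mathrm{P}=\mathrm{NP}$, no algorithm approximates $h(\bw)$ within a factor $1-\epsilon$ in time $\poly(L,1/\epsilon)$.
\end{thm}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:hard}]
See Appendix~\ref{app:hard}.
\end{IEEEproof}

\section{A Queue-dependent Hierarchical Policy}\label{sec:queue}
Let $a_n(t)\in[0,a_{\max}]$ be the number of arrivals for user $n$ in slot $t$. Arrivals are i.i.d.\ over slots, independent of the channels, and have mean $\lambda_n$. Backlogs start at zero and follow
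\[
U_n(t+1)=\max[U_n(t)-\mu_n(t),0]+a_n(t),
\]
where $\mu_n(t)$ indicates a successful play. A dummy packet is sent when the selected queue is empty. Write $|\bU|=\sum_nU_n$. The network is \emph{strongly stable} if
\[
\overline U\triangleq\limsup_{t\to\infty}\frac1t\sum_{t'<t}\E|\bU(t')|<\infty .
\]

Let $M_\epsilon=2^{\poly(1/\epsilon)}N^2$ bound both the program length and the factor depending on $\epsilon$ in the running time of Theorem~\ref{thm:main}. Define
\[
M'_\epsilon\triangleq\Big\lceil\frac{\log_2(N/\epsilon)}{\min_nx_n}\Big\rceil,\qquad
\Theta_\epsilon\triangleq\Big\lceil\frac{M_\epsilon+M'_\epsilon}{\epsilon}\Big\rceil,
\]
with the logarithm rounded up to an integer.

\underline{\bf One Round of $\mathsf{QHP}$ with Accuracy $\epsilon$}:
\begin{enumerate}
\item Compute the program of Theorem~\ref{thm:main} with the current backlogs as weights. If all queues are empty, use a program that idles.
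\item Idle for $M'_\epsilon$ slots.
\item Repeat the program as often as it fits into a round of $\Theta_\epsilon$ slots in total.
\end{enumerate}

\begin{thm}\label{thm:queue}
Let $B_0\triangleq N(1+a_{\max}^2)/2$.
\begin{enumerate}
\item Fix $\epsilon<1/3$. If $\bl+\gamma\bm1\in(1-3\epsilon)\Lambda$ for some $\gamma>0$, then under $\mathsf{QHP}$
\[
\overline U\le(B_0/\gamma+Na_{\max})\,\Theta_\epsilon .
\]
\item In each round use $\epsilon=1/i$, where $i\ge4$ is the largest integer with $\Theta_{1/i}\le\log_2(2+|\bU|)$, or $i=4$ if there is none. This policy strongly stabilizes every $\bl$ interior to $\Lambda$. Its computation per slot is polynomial in the number of bits in the channel statistics and the current backlogs.
\end{enumerate}
\end{thm}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:queue}]
See Appendix~\ref{app:queue}.
\end{IEEEproof}

\section{Conclusion}
The capacity region of a downlink with unmeasured, positively correlated Markov $\ON/\OFF$ channels can be approached within any fixed factor in polynomial time, with no symmetry in the channels or the traffic. Its exact computation is strongly NP-hard. The dependence of our algorithm on $1/\epsilon$ is far too large for practical use, and it would be valuable to learn how close a simple index policy can come. Channels with more states, negative correlation, or noisy feedback are not covered by our analysis.

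\appendices

\section{}\label{app:prune}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:prune}]
We first show that every set $X$ satisfies
\begin{equation}\label{eq:star}
\sum_{n\in X}w_n\pi_n\le12\big(1+4x(X)+4\pi(X)\big)h .
\end{equation}
Call $x(X)+\pi(X)$ the size of $X$, and suppose first that it is at most $1/2$. In each slot, \emph{sample} channel $n\in X$ with probability $x_n$. With the remaining probability, which is at least $1/2$, play a channel if it is the only one whose latest sample was $\ON$.

Sampling times are independent of the channels. In steady state, the latest sample of $n$ was $\ON$ and no refresh has followed it with probability
\[
\pi_n\sum_{g\ge1}x_n(1-x_n)^{2g-1}=\pi_n\frac{1-x_n}{2-x_n}\ge\frac{\pi_n}3 .
\]
Given this, all other latest samples were $\OFF$ with probability at least $1/2$. So $h\ge\sum_Xw_n\pi_n/12$. This also holds for any single channel. For general $X$, start from singletons and merge two parts whenever their total size is at most $1/2$. In the end at most one part has size $1/4$ or less, and~\eqref{eq:star} follows.

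Call channel $n$ \emph{cheap} if $x_n\le\epsilon^4\pi_n$. If the cheap channels have total $\pi_n$ at most $1/\epsilon$, delete nothing. Otherwise list them by decreasing weight, keep the shortest initial segment $X$ with $\pi(X)\ge1/\epsilon$, and delete the other cheap channels. Then $\pi(X)\le2/\epsilon$ and $x(X)\le2\epsilon^3$. The least weight $w_*$ in $X$ is at least every deleted weight, and $w_*\le108h$ by~\eqref{eq:star}.

Take a program of length $t$ and simulate the deleted channels privately. Call the slots in which it plays them \emph{vacant}. In a vacant slot, sample $n\in X$ with probability $\epsilon x_n/x(X)$. With the remaining probability, play a channel of $X$ whose latest sample was $\ON$. These observations are hidden from the program.

A vacant slot earns at least $w_*$ unless it is used for sampling, or all of $X$ is $\OFF$, or some latest sample is missing or wrong. The first two cases cover at most $\epsilon t+e^{-1/\epsilon}t\le2\epsilon t$ slots in expectation. For the third, condition on the channels and on the execution of the program. After a state change of $n$, the expected number of vacant slots until $n$ is sampled is at most $x(X)/(\epsilon x_n)$. Channel $n$ changes state at most $2\pi_nx_nt$ times in expectation. So the third case covers at most
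\[
2\pi(X)x(X)t/\epsilon+o(t)\le8\epsilon t+o(t)
\]
slots. The optimal rate therefore falls by at most $10\epsilon w_*=O(\epsilon)h$.

For the remaining channels, the greedy solution of~\eqref{eq:Q} has at most one fractional entry. Its support $Y$ has $x(Y)\le2$, and hence $\pi(Y)\le2\epsilon^{-4}+2/\epsilon$. Applying~\eqref{eq:star} to $Y$ gives $Q=O(\epsilon^{-4})h$.
\end{IEEEproof}

\section{}\label{app:couple}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:couple}]
We couple each nonstatic channel with its fictitious version, independently over channels, and drop the subscript $n$. Static channels are coupled with themselves.

(\textbf{Part 1}) Extend the timetable to negative times. If a step contains a refresh and the real channel is $\ON$ in its last slot, declare a birth with probability $p/[\pi(1-(1-x)^\tau)]$. If it contains no refresh, declare a hold with probability $q/(1-x)^\tau$. This produces the fictitious channel. The birth coin fails with probability at most $\delta$, and the hold coin with probability at most $2\delta^2/(1-x)^\tau$.

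Let the filtration at slot $t'$ contain the real channel and the coins up to the end of the step containing $t'$. The fictitious channel is Markov with respect to it. By Lemma~\ref{lem:imitate}, a policy for the fictitious network can reproduce the plays of the given program. We start the program after an independent delay, uniform on $\{0,\ldots,H_J-1\}$. By stationarity, the delay is independent of the channel paths and plays as seen on the program's own clock.

We count the plays in which the real channel is $\ON$ and the fictitious one is $\OFF$. Consider an $\ON$ epoch of length $\ell$. At most $\tau-1$ of its slots lie in a step that extends beyond its end. In any other of its slots, the fictitious channel is $\ON$ unless one of the following occurs:
\begin{itemize}
\item the birth coin fails in the step where the epoch begins;
\item a cycle begins in one of the last $\ell-1$ slots of the epoch;
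\item a step begins in one of those slots and its hold coin fails.
\end{itemize}
Averaging over the delay and the coins, the expected number of lost slots in the epoch is at most
\begin{equation}\label{eq:lost}
\tau-1+\delta\ell+\frac{3\delta^2\,\ell(\ell-1)}{\tau(1-x)^\tau}.
\end{equation}

Charge this loss to the fresh play of the epoch. Given that a play is fresh and successful, the remaining length of its epoch is geometric and the elapsed length is an independent truncated geometric. So $\ell$ is stochastically at most $\Gamma_1+\Gamma_2-1$, where the $\Gamma_i$ are independent geometric variables of mean $1/x$. Hence
\[
\E\ell\le2/x,\qquad\E[\ell(\ell-1)]\le6(1-x)/x^2.
\]
By~\eqref{eq:tau} we have $\tau-1\le\delta/x$, $(1-x)^{\tau-1}\ge1/2$, and $x\tau\ge\delta/2$. So~\eqref{eq:lost} has mean at most $75\delta/x$. By Lemma~\ref{lem:fresh} the total lost reward is at most $75\delta t+o(t)$. Rounding the weights loses at most $\delta t$ more.

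(\textbf{Part 2}) Associate with each step the window of $\tau'$ slots that ends with its first slot. These windows are disjoint, and adjacent within a cycle. If the window contains a refresh and the real channel is $\ON$ in its last slot, declare a birth with probability $p/[\pi(1-(1-x)^{\tau'})]$. If it contains no refresh, declare a hold with probability $q/(1-x)^{\tau'}$. The first ratio is at most one because $\tau'\ge\tau$. So is the second, because $\tau'=1$ when $\tau=1$, and otherwise
\[
(1-x)^{\tau'}\ge(1-x)^\tau-x\delta\tau\ge(1-x)^\tau-\delta^2 .
\]
This again produces the fictitious channel. By induction over a cycle, whenever it is $\ON$ in a step, the real channel is $\ON$ in the first slot of that step.

Plays of the policy during a step are independent of the refreshes after its first slot. So a fictitious success is also a real success with conditional probability at least $(1-x)^{\tau'-1}\ge1-2\delta$. Now let the filtration contain the real channel and the coins up to the present slot. The real channel is Markov with respect to it, and Lemma~\ref{lem:imitate} gives the program.

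The real state, the fictitious state, and the indicator of a refresh in the current window form a Markov chain with eight states. The conditional laws needed in Lemma~\ref{lem:imitate} come from products of its transition matrices.
\end{IEEEproof}

\section{}\label{app:upper}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:upper}]
Let policy $\psi$ realize $(R,I)$. The strategy privately generates the coins of $\psi$, all lower-level channels, and copies of the rare level-$j$ channels. Together with the actual ordinary level-$j$ channels, read step by step, these determine an execution of $\psi$ with the correct law. Call it the \emph{true execution}. Cut each of its nominal periods of $GT$ slots into $G$ \emph{segments} of $T$ slots. At level $0$, let each slot be a segment.

(\textbf{Rare channels}) For each play of a rare channel in the true execution, evaluate~\eqref{eq:bonus} with $f$ ranging over the present and later segments of the cycle. Let $\Psi$ be the sum. Charge the reward from each burst to the first play in that burst. Given the history of $\psi$, a play in step $i$ finds a burst born after step $i'$ with probability $p_n\sum_{l<i-i'}q_n^l$. That burst reaches segment $f$ with probability $q_n^{i(f)-i}$. So the expected reward of $\psi$ from rare channels is at most $\E\Psi$.

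At level $0$ the strategy simply copies $\psi$ and receives bonus $\Psi$, which proves the lemma. Assume from now on that $j\ge1$.

(\textbf{The strategy}) The difficulty is that $\psi$ reacts within a segment, while $B$ must be chosen in advance. Suppose the true execution is known up to the start of a segment. The strategy spends one frame on the following \emph{attempt}.

It computes a tentative execution of the segment, in which every ordinary channel not yet probed in its current step is assumed $\OFF$. In this execution, let $yT$ slots play ordinary level-$j$ channels known to be $\ON$, let $zT$ slots be idle, and let $\ell T$ slots be those not given to lower levels. Let $B$ consist of the nonfree level-$j$ channels it plays that are rare or not yet probed in their current step. Then
\[
|B|+yT+zT\le\ell T\le T.
\]
Choose this $B$ and the least $u\in\cU$ with $u\ge\ell-2\zeta$. The choice is feasible and $e\ge(y+z)T$. Serve with probability $y/(y+z)$ and otherwise rest (rest if $y=z=0$). On average over this coin, serving earns at least $\rho yT$ and resting at least $zT$.

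If every ordinary channel in $B$ turns out $\OFF$, the tentative execution is the true one, and we move to the next segment. Otherwise the attempt \emph{fails} and is repeated with the new information. After $G$ segments, the strategy takes $B=\emptyset$ until the period ends. If it runs out of frames in a period, it takes $B=\emptyset$ from then on.

(\textbf{Few attempts fail}) In a failed attempt, the tentative and true executions agree up to the first play of an ordinary channel of $B$ that is $\ON$. That channel is therefore played in the true execution, and it is known in all later attempts of the period. So the number of failures in a period is at most the number $Y$ of ordinary channels that are $\ON$ and truly played in that period.

Consider, for each ordinary channel, the cycle containing this period, and expose it when $\psi$ first plays in it. Given everything exposed earlier, it contains a birth with probability at most $Ap_n\le2Av_n/\delta$. At most $A\tau$ channels of step length $\tau$ are played in their common cycle. Their $x_n$ sum to at most $A$, so by~\eqref{eq:QX} their $v_n$ sum to at most $A$. Thus on every path the conditional probabilities sum to at most
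\[
S\triangleq2A^2\delta^{-1}\log_2D=O\big(\zeta^{-3/2}\log(1/\zeta)\big).
\]
Successive conditioning gives $\E2^Y\le e^S$. Hence $\Pr[Y\ge k]\le e^S2^{-k}$, where $k=\zeta^{-2}$.

(\textbf{Lower levels}) A segment has $G$ blocks of $H_{j-1}$ slots, and all lower-level channels begin new cycles in each block. Given the true execution before a block, take the expected lower-level reward and the expected number of slots not given to lower levels, both divided by $H_{j-1}$. This pair lies in $\cC_{j-1}$, because level-$j$ channels act only as independent randomness. By convexity, so does the average $(\bar R,\bar I)$ of the $G$ pairs of the segment.

For the true execution, $\ell-\bar I$ is an average of $G$ martingale differences bounded by one. By Azuma's inequality,
\[
\Pr[\ell>\bar I+\zeta]\le e^{-G\zeta^2/2}=e^{-1/(2\zeta)}.
\]
If $\ell\le\bar I+\zeta$, the successful attempt has $u\le\bar I$. It then receives $TF_{j-1}(u)\ge T(\bar R-j\zeta)$.

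(\textbf{Summing up}) Call the outcome \emph{good} if $Y<k$ in every period and $\ell\le\bar I+\zeta$ in every segment. By~\eqref{eq:logD}, for small $\delta$ the complement has probability at most
\begin{equation}\label{eq:bad}
D\big(e^S2^{-k}+e^{-1/(2\zeta)}\big)\le D^{-6}.
\end{equation}
On a good outcome, a rare channel played in segment $g$ of a period is probed in one of its first $g+k-1$ frames. At least $G-g+1$ frames of the period follow. Every later period has more frames than segments. So, for every possible burst, the strategy's probes count at least as many frames as the plays of $\psi$ count segments. By the interpretation of~\eqref{eq:bonus}, the total bonus is at least $\Psi$.

Let $\Xi$ be the sum of $\Psi$, the ordinary level-$j$ reward of $\psi$, and the terms $T\bar R$ over all segments. Then $\E\Xi\ge RH_j$, and by~\eqref{eq:vB}, $\Xi\le(AD+W+2)H_j\le2WH_j$. On a good outcome, averaging over the serve-or-rest coins, the strategy earns at least $\Xi-j\zeta H_j$, and its credit is at least the number of idle slots of $\psi$. The other outcomes cost at most $2WD^{-6}\le1/D$ in each entry of the payoff.
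\end{IEEEproof}

\section{}\label{app:lower}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:lower}]
Condition on the ordinary level-$j$ channels and the coins of the strategy. This fixes its whole trajectory in the frame problem. Imagine the lower-level routines executed in every frame as this trajectory prescribes. These executions and the rare level-$j$ channels are all independent.

The idle counts of the $G$ routines in a frame lie in $[0,2H_{j-1}]$ and have means at least $(u-\zeta)H_{j-1}$. A shortage requires their sum to be below $(u-2\zeta)T$. By Hoeffding's inequality this has probability at most $e^{-1/(2\zeta)}$.

By~\eqref{eq:vB}, the rare channels probed in the trajectory have total $v_n$ at most $2D$, and hence total $p_n$ at most $2D/W$. Each has at most $D$ steps in the run. Call a shortage, or a birth on one of these channels, an \emph{incident}. The probability of any incident is at most
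\[
De^{-1/(2\zeta)}+2D^2/W\le1/D.
\]

Without incidents, the routine collects all rewards from ordinary level-$j$ channels and idles for at least the credited number of slots. The lower-level reward of a frame is collected if there is no shortage in an earlier frame and no birth on a probed rare channel. This event is independent of that reward.

Finally, fix a probed rare channel $n$, and consider the event that there is no incident other than births on $n$. It is independent of channel $n$. On this event the routine follows the scheduled probes until it finds $n$ $\ON$, and then plays $n$ in all later frames. Each frame has at least $T$ slots, so the expected reward from $n$ is at least its total bonus. At level $0$ the successful probe itself also earns $\bar w_n$, as the bonus requires.

Thus every term of the payoff is collected with a factor of at least $1-1/D$.
\end{IEEEproof}

\section{}\label{app:solve}
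\begin{IEEEproof}[Proof of Lemma~\ref{lem:solve}]
We make three changes to the frame problem and solve the result exactly.

(\textbf{Free channels}) Replace the state of each free ordinary channel by a \emph{count}, which is zero before each cycle. In each step every unit of the count survives with probability $q_n$, and independently one unit is added with probability $p_n$. The channel is $\ON$ when its count is positive.

From value $0$ the old and new transitions agree. From value $1$ they differ in total variation by $2p_nq_n\le4\xi/\delta$. The expected number of free ordinary channels that are $\ON$ is at most $\sum Ap_n\le2A/\delta$. So the two versions can be coupled to agree throughout the run, except with probability $8DA\xi/\delta^2\le D^2\xi$. By~\eqref{eq:5W}, a strategy can be moved from either version to the other at a cost of at most $5WD^2\xi=5D^{-4}$ in each entry.

In the new version, the total count of the free ordinary channels with given $(\tau_n,q_n,\bar w_n)$ is a Markov chain, whatever the individual $p_n$ are.

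(\textbf{Batches}) Call a channel \emph{negligible} if $v_n<\xi/T$. The other nonfree channels have
\[
v_n\in[\xi/T,\ 1/(\zeta T)]\cup[\xi,1].
\]
Sort them into \emph{classes} by $(\tau_n,q_n,v_n,\bar w_n)$ if ordinary, and by $(\tau_n,q_n,v_n)$ if rare. Channels in a class are interchangeable in the frame problem. There are $O(\delta^{-4}\log^3D)$ classes.

Divide each class into \emph{groups} by the step of the latest probe in the current cycle and, for ordinary channels, by its result. Channels not yet probed in the cycle form one more group. A group is \emph{hot} if its latest result was $\ON$, and \emph{cold} otherwise. The number of groups is
\[
g=O(\delta^{-6}\log^3D)\le D .
\]

We now forbid probes of negligible channels. We also require the number probed from each cold group in a frame to be a multiple of $b=\lceil\xi/v\rceil$, where $v$ is the common value of $v_n$ in the class.

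Any strategy can be made to obey these rules by \emph{discarding} channels. A discarded channel is never probed again, and the original strategy is fed a private copy drawn from the correct conditional law. Discard a negligible channel when it is first requested. In each frame, discard fewer than $b$ of the undiscarded channels requested from each cold group, so that a multiple of $b$ remains. The discarded channels have total $v_n$ at most $D\xi+Dg\xi\le2D^2\xi$.

Discarding only increases $e$, and at level $0$ we rest in place of the probe. So no credit is lost. The copy of a discarded ordinary channel is $\ON$ in any given later step with conditional probability at most $Ap_n$, because it was not hot when discarded. It thus accounts for at most $2TAv_n$ of expected reward per frame. A discarded rare channel accounts for at most $ADTv_n$ per frame. The first entry of the payoff falls by at most $2AD\cdot2D^2\xi\le D^{-6}$.

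(\textbf{Truncation}) Keep a running total that adds, in each frame, the number of $\ON$ results in $B$ and all free counts. End the problem, with no further payment, when this total exceeds $1/\xi$.

When a cycle of an ordinary channel is first probed, it contains a birth with probability at most $Ap_n$. By~\eqref{eq:v} and~\eqref{eq:vB}, the expected number of nonfree probed cycles with a birth is at most $2AD/\delta$. Each gives at most $D$ $\ON$ results. Free counts add at most $2A/\delta$ per frame in expectation. So the final total has mean at most $D^3$. By Markov's inequality and~\eqref{eq:5W}, truncation costs at most $5WD^3\xi=5D^{-3}$ in each entry.

(\textbf{The reduced problem}) Take as the state the frame index, the running total, the sizes of all groups, and the total free count for each $(\tau_n,q_n,\bar w_n)$. Take as the action $u$, the choice to serve or rest, and the number probed from each group. Given the entire history, the expected payments and the law of the next state depend only on this state and action. The transition probabilities are obtained from binomial laws and from convolutions of the Bernoulli$(p_n)$ laws.

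Consider a class before truncation occurs. Channels leave its cold groups in multiples of $b$, except when a cycle ends and all return to the unprobed group. There are at most $1/\xi$ $\ON$ results, and hence at most $1/\xi$ probes of hot channels. So the size of every group other than the unprobed one is within $1/\xi$ of a multiple of $b$. By~\eqref{eq:vB} that size is also at most $D/v\le Db/\xi$. It therefore takes $D^{O(1)}$ values, and these sizes determine that of the unprobed group. Likewise each entry of an action takes $D^{O(1)}$ values.

By~\eqref{eq:logD}, the number of states and actions is at most
\begin{align*}
\exp\big(O(\delta^{-6}\log^4D)\big)
&=\exp\big(O(\delta^{-10}\log^4(1/\zeta))\big)\\
&\le\exp\big(O(\delta^{-20}+(\log\log4N)^8)\big)\\
&\le2^{\poly(1/\delta)}N .
\end{align*}
The second line uses $2ab\le a^2+b^2$ and $\log(1/\zeta)=O(\log(1/\delta)+\log\log4N)$.

In a finite-horizon Markov decision problem, the state-action probabilities of any strategy satisfy the linear flow equations. Conversely, any nonnegative solution is realized by choosing actions in proportion to it. Solve the linear program that maximizes the first entry of the payoff subject to the second being at least $u-2/D$. Its size in bits is $2^{\poly(1/\delta)}\poly(L)$.

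The three changes together cost less than $1/D$. So the program is feasible and its value is at least $R_u-1/D$. Its strategy, moved back to the original frame problem, loses less than $1/D$ in each entry. Take $\hat R$ to be the value minus $1/D$.
\end{IEEEproof}

\section{}\label{app:hard}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:hard}]
We use the following result of Mok \emph{et al.}~\cite[Theorem~1]{MRTV}, of which a full proof appears in~\cite{KM}. Given positive integers $d_1,\ldots,d_m$ in unary, it is NP-hard to decide whether there are pairwise disjoint residue classes $r_n+d_n\mathbb{Z}$, $1\le n\le m$. We may assume that every $d_n\ge2$ and that $\sum_n1/d_n\le1$.

(\textbf{Construction}) Let $d=\max_nd_n$ and
\[
\Delta=\frac1{18d^4},\qquad M=\frac{200m}{\Delta},\qquad\pi=\frac{\Delta}{50mM}.
\]
Define $\varphi_n(g)=1-(1-1/d_n)^g$ and
\[
\eta_n=\frac{\varphi_n(d_n+1)-\varphi_n(d_n-1)}2,\quad
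\kappa_n=\frac1{\varphi_n(d_n)-d_n\eta_n}.
\]
We have $\varphi_n(d_n)\ge1-1/e$ and $d_n\eta_n\le(1-1/d_n)^{d_n-1}\le1/2$. Hence $1\le\kappa_n\le8$.

Channel $n\in\{1,\ldots,m\}$ has $x_n=1/d_n$, $\pi_n=\pi$, and $w_n=\kappa_nx_n/\pi$. One further \emph{filler} channel has weight $1$, refresh probability $1/2$, and $\ON$ probability $1-\Delta/50$. Let
\[
h^*\triangleq1+\sum_n\kappa_n\eta_n=\sum_n\frac{\kappa_n\varphi_n(d_n)}{d_n}+1-\sum_n\frac1{d_n}\le8 .
\]
The function $1+\kappa_n\eta_ng-\kappa_n\varphi_n(g)$ is convex in $g$ and vanishes at $d_n$. At $d_n\pm1$ it equals $\kappa_n(1-1/d_n)^{d_n-1}/(2d_n^2)\ge1/(6d^2)$. So for all integers $g\ge1$,
\begin{equation}\label{eq:tangent}
\kappa_n\varphi_n(g)\le1+\kappa_n\eta_ng-\frac{|g-d_n|}{6d^2}.
\end{equation}

(\textbf{No disjoint classes}) Take a program on slots $0,\ldots,t-1$. For each $n\le m$, mark its plays and the slots $-1$ and $t$. Call the closed interval between consecutive marks \emph{irregular} if its length $g$ differs from $d_n$. Cut the $t$ slots into windows of $d^2$ slots.

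Every full window meets an irregular interval. Otherwise the plays of each channel in the window would follow one residue class modulo $d_n$. Two such classes that intersect do so in every window, so these classes would be disjoint.

An irregular interval meets at most $g/d^2+2\le3|g-d_n|$ windows. So the terms $|g-d_n|$ sum to at least $\lfloor t/d^2\rfloor/3$. Now apply~\eqref{eq:gap} and~\eqref{eq:tangent}, and note that each filler play earns at most $1$. The expected reward is at most $(h^*-\Delta)t+o(t)$. Hence $h\le h^*-\Delta$.

(\textbf{Disjoint classes exist}) Use the following program of length $M$. Play channel $n$ in the slots of its class, and the filler in the other slots. Once some channel $n\le m$ is found $\ON$, stay on it.

Fix $n\le m$. With probability at least $1-mM\pi$, independently of channel $n$, no other channel among the first $m$ is ever $\ON$. The program then collects each $\ON$ epoch of $n$ from its first scheduled slot onward. A scheduled slot $t'$ other than the first contributes
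\[
\kappa_n\varphi_n(d_n)\big(1-(1-x_n)^{M-t'}\big)
\]
in expectation. There are at least $M/d_n-2$ such slots, and the terms $(1-x_n)^{M-t'}$ sum to at most $2$. If none of the $m$ channels is ever $\ON$, the filler is played at least $M(1-\sum_n1/d_n)-m$ times. Therefore
\[
h\ge\Big(1-\frac{\Delta}{50}\Big)^2\Big(h^*-\frac{33m}M\Big)\ge h^*-\frac\Delta2 .
\]

Finally, round the weights to multiples of $\Delta/8$. This changes $h$ by at most $\Delta/8$, and all parameters become ratios of integers bounded by a polynomial in $m$ and $d$. Adding $d$ channels of weight zero ensures $L\ge\max\{m,d\}$. The two cases remain $\Delta/4$ apart, so an approximation with $\epsilon=\Delta/40$ distinguishes them.
\end{IEEEproof}

\section{}\label{app:queue}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:queue}]
(\textbf{Lyapunov drift}) Condition on the history at the start of a round with backlog $\bU$, accuracy $\epsilon$, and length $\Theta=\Theta_\epsilon$. With probability at least $1-\epsilon$, every channel is refreshed during the initial idle slots. On that event the channels are stationary and independent of the history. Complete copies of the program then fill at least $(1-\epsilon)\Theta$ slots. So the expected sum of $\sum_nU_n\mu_n(t)$ over the round is at least $(1-3\epsilon)\Theta h(\bU)$.

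Suppose $\bl+\gamma\bm1\in(1-3\epsilon)\Lambda$. Then $(1-3\epsilon)h(\bU)\ge\bU\cdot\bl+\gamma|\bU|$. If a queue is offered $\mu$ services and receives $a$ arrivals in the round, its final backlog is at most $\max[U_n-\mu,0]+a$. The square of this is at most $U_n^2+\mu^2+a^2+2U_n(a-\mu)$. Hence the expected change of $\frac12\sum_nU_n^2$ over the round is at most
\begin{equation}\label{eq:drift}
B_0\Theta^2-\gamma\Theta|\bU| .
\end{equation}

(\textbf{Fixed accuracy}) Summing~\eqref{eq:drift} over rounds bounds the average of $\E|\bU|$ at the starts of rounds by $B_0\Theta/\gamma$. Within a round the total backlog grows by at most $Na_{\max}\Theta$. This proves part 1.

(\textbf{Varying accuracy}) Here constants may depend on the network and on $\bl$. Choose $\gamma>0$ with $\bl+2\gamma\bm1\in\Lambda$. Then $\bl+\gamma\bm1\in(1-3\epsilon)\Lambda$ whenever $3\epsilon\le\gamma$. As $|\bU|\to\infty$, the chosen $\epsilon$ tends to zero and $\Theta\le\log_2(2+|\bU|)$. So for large $|\bU|$ the bound~\eqref{eq:drift} holds and is at most $-\gamma\Theta|\bU|/2$. For bounded $|\bU|$ the drift is bounded. Thus in every round it is at most $\Theta(C'-\gamma|\bU|/2)$ for a constant $C'$.

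Sum this over the rounds that start before slot $t$. There are at most $t$ of them, and their total length is at most $t+O(\log t)$. It follows that the expected sum of $\Theta|\bU|$ over these rounds is $O(t)$. Within a round the backlog is at most $|\bU|+Na_{\max}\Theta=O(1+|\bU|)$, so $\overline U<\infty$. The bound on computation follows from Theorem~\ref{thm:main}, since $M_\epsilon\le\max\{M_{1/4},\log_2(2+|\bU|)\}$.
\end{IEEEproof}

\end{document}
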